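\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{On the missing half of a conjecture of Gonek}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Riemann Hypothesis and that the zeros of $\zeta(s)$ are simple. Milinovich and Ng bounded the second moment of $1/\zeta'(\rho)$ from below by half of the value conjectured by Gonek. We show that their bound is an asymptotic formula if and only if the zeros which carry the sum obey the Alternative Hypothesis, and that any improvement of their constant forces the lower limit of the normalized gaps between zeros to be less than $1/2$. We also show that the Good--Churchhouse conjecture on the M\"obius function in short intervals gives the lower bound with Gonek's constant, and makes his conjecture equivalent to the assertion that very close pairs of zeros contribute negligibly.
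\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\half+i\gamma$ run over the non-trivial zeros of the Riemann zeta-function. Throughout this paper we assume the Riemann Hypothesis and that these zeros are simple, and we put
\[
J(T)=\sum_{0<\gamma\le T}\frac{1}{|\zeta'(\rho)|^2}.
\]
The size of $J(T)$ governs the distribution of $M(x)=\sum_{n\le x}\mu(n)$; see Ng \cite{N}. The following prediction is due to Gonek. It was recovered from random matrix theory by Hughes, Keating and O'Connell \cite{HKO}.

\medskip
\noindent{\bf Conjecture.} {\it As $T\to\infty$,}
\begin{equation}\label{conj}
J(T)\sim\frac{3}{\pi^3}\,T.
\end{equation}

Gonek \cite{G} proved that $J(T)\gg T$, and Milinovich and Ng \cite{MN} obtained
\begin{equation}\label{MN}
J(T)\ge\Big(\frac{3}{2\pi^3}+o(1)\Big)T.
\end{equation}
Since then, lower bounds for the other negative moments have been found by Heap, Li and Zhao \cite{HLZ} and by Gao and Zhao \cite{GZ}, and upper bounds over subfamilies of the zeros by Bui, Florea and Milinovich \cite{BFM}. The factor of $2$ between \eqref{conj} and \eqref{MN} has remained, and it reappears in the analogues studied by Sinha and by Pearce-Crump (see \cite{PC}). In this paper we identify the obstruction to improving \eqref{MN}, and the arithmetic information which supplies the other half.

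Good and Churchhouse \cite{GC} predicted that the sum of $\mu(n)$ over an interval of length $H$ has variance $6H/\pi^2$; see \cite{KR} for a function field analogue. We use a logarithmically averaged form of their conjecture. For $1\le\theta\le\infty$, we say that $V(\theta)$ holds if
\begin{equation}\label{V}
\int_1^{T^\vartheta}\Big(M\Big(x+\frac xT\Big)-M(x)\Big)^2\frac{dx}{x^2}\sim\frac{6}{\pi^2}\,\frac{\vartheta\log T}{T}
\qquad\text{for every fixed } 0<\vartheta<\theta .
\end{equation}
When $\vartheta<1$ each interval contains at most one integer, so that {\it $V(1)$ is true}. The full conjecture is $V(\infty)$.

Next we describe a spacing condition. Let $1\le\theta<\infty$ and $\Lambda=(1+\theta)\log\gamma$. We call $\rho$ {\it $(K,\delta)$-aligned} if $\Lambda(\gamma'-\gamma'')$ is within $\delta$ of a non-zero multiple of $2\pi$ whenever $\gamma'$ and $\gamma''$ are distinct ordinates within $K/\Lambda$ of $\gamma$. Thus the zeros near $\rho$ lie close to a lattice whose step is $1/(1+\theta)$ times the average spacing. We say that $A(\theta)$ holds if, for all fixed $K,\delta>0$, the zeros which are not $(K,\delta)$-aligned contribute $o(T)$ to $J(T)$. We say that $A(\infty)$ holds if
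\[
\lim_{\delta\to0}\ \limsup_{T\to\infty}\ \frac1T\sum_{\substack{0<\gamma\le T\\ \min_{\gamma'\ne\gamma}|\gamma-\gamma'|\le\delta/\log\gamma}}\frac1{|\zeta'(\rho)|^2}=0 .
\]

\medskip
\noindent{\bf Theorem 1.} {\it Assume the Riemann Hypothesis and that the zeros of $\zeta(s)$ are simple. Let $1\le\theta\le\infty$ and, if $\theta>1$, assume $V(\theta)$. Then
\begin{equation}\label{main}
J(T)\ge\Big(\frac{\theta}{1+\theta}\cdot\frac{3}{\pi^3}+o(1)\Big)T,
\end{equation}
where $\theta/(1+\theta)$ means $1$ when $\theta=\infty$. The two sides of \eqref{main} are asymptotically equal if and only if $A(\theta)$ holds.}
\medskip

The two ends of the range are of most interest. At $\theta=\infty$, the Good--Churchhouse conjecture gives the lower bound in \eqref{conj} with the correct constant, and \eqref{conj} itself becomes equivalent to $A(\infty)$. At $\theta=1$ no arithmetic hypothesis is needed. The condition $A(1)$ is the Alternative Hypothesis, that normalized spacings are close to non-zero multiples of $\half$, for the zeros weighted by $|\zeta'(\rho)|^{-2}$. It is therefore necessary and sufficient for \eqref{MN} to be sharp. Lagarias and Rodgers \cite{LR} and Tao \cite{Tao} have shown that the Alternative Hypothesis is compatible with the known correlation formulae for the zeros.

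Our second theorem links \eqref{MN} to an unweighted problem. Let $\gamma^+$ be the ordinate following $\gamma$, and let
\[
\mathfrak g=\liminf_{\gamma\to\infty}\frac{(\gamma^+-\gamma)\log\gamma}{2\pi}.
\]
It is expected that $\mathfrak g=0$. Bondarenko and Heap \cite{BH} have recently proved that $\mathfrak g\le\half$ on the Riemann Hypothesis, and it is a well-known problem to make this inequality strict.

\medskip
\noindent{\bf Theorem 2.} {\it Assume the Riemann Hypothesis and that the zeros of $\zeta(s)$ are simple. Then either $\mathfrak g<\half$, or
\[
J(T)\sim\frac{3}{2\pi^3}\,T .
\]
Hence any improvement of the constant in \eqref{MN}, even for a sequence of values of $T$, implies that $\mathfrak g<\half$. In particular, Gonek's conjecture implies that $\mathfrak g<\half$.}
\medskip

The intermediate cases of Theorem 1 show that a power saving in the two-point Chowla conjecture would give such an improvement.

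\medskip
\noindent{\bf Corollary.} {\it Assume the Riemann Hypothesis and that the zeros of $\zeta(s)$ are simple. Let $0<\alpha\le\half$, and suppose that $\sum_{n\le x}\mu(n)\mu(n+r)\ll_\eps x^{1-\alpha+\eps}$ uniformly for $1\le r\le x^\alpha$. Then}
\[
J(T)\ge\Big(\frac{1}{2-\alpha}\cdot\frac3{\pi^3}+o(1)\Big)T .
\]

These results stop short of a proof of \eqref{conj}. We do not establish $A(\infty)$, or $V(\theta)$ for any $\theta>1$, and we do not improve the constant in \eqref{MN} under the hypotheses of \cite{MN} alone.

\section{Proof of the Theorems}

Let $T$ be large, and put $L=\log T$ and $\kappa=3/\pi^3$. The letter $\eps$ denotes an arbitrarily small positive constant, not always the same. By Theorem 14.16 of \cite{T} and the functional equation, every interval $(n,n+1)$ with $n$ large contains a $t$ for which
\begin{equation}\label{good}
1/\zeta(\sigma+it)\ll t^{\eps}\qquad(\sigma\ge-1).
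\end{equation}
Let $T_1,T_2$ be any such values with $|T_1-T|\le2$ and $|T_2-2T|\le2$. Unless we say otherwise, sums over zeros are restricted to $T_1<\gamma<T_2$. Put
\[
c_\rho=\frac1{\zeta'(\rho)},\qquad \J=\sum_\rho|c_\rho|^2 .
\]
Since $(T_1,T_2)$ may be chosen to contain $(T,2T]$ or to be contained in it, it suffices to prove our statements for $\J$ and then to sum dyadically. Since $K$ and $\delta$ are arbitrary, we may also take $\Lambda=(1+\theta)L$ in the definition of alignment.

Write $\xi(s)=G(s)\zeta(s)$ with $G(s)=\half s(s-1)\pi^{-s/2}\Gamma(s/2)$, and $\Xi(t)=\xi(\half+it)$. Define
\[
\M_u(s)=\sum_{n\le e^u}\frac{\mu(n)}{n^s},\qquad
\langle f,g\rangle=\frac1{2\pi}\int_{T_1}^{T_2}f(\half+it)\overline{g(\half+it)}\,dt,\qquad S(u)=\|\M_u\|^2 .
\]
For a number $h$ with $0<h\le4/L$, we consider the three sums
\[
M_1(u)=\sum_\rho c_\rho\M_u(1-\rho),\quad
M_2(u)=\sum_\rho|\M_u(\rho)|^2,\quad
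M_3(u)=\sum_\rho\frac{\Xi(\gamma+h)}{\Xi'(\gamma)}|\M_u(\rho+ih)|^2 .
\]

\medskip
\noindent{\bf Proposition 1.} {\it Fix $B>0$. There is a set of numbers in $[0,BL]$, which we call regular, whose complement has measure $O(T^{-1/2+\eps})$ and which has the following properties. If $u$ is regular and $u+T^{-1/2}\le U\le BL$, then
\begin{equation}\label{orth}
\|\M_U-\M_u\|^2=S(U)-S(u)+O(T^{1/2+\eps}).
\end{equation}
If $U$ is regular then, with an error $O(T^{1/2+\eps})$ in each formula,
\begin{align}
M_1(U)&=S(U),\label{M1}\\
M_2(U)&=\big(L+2U+O(1)\big)S(U)-2\int_0^US(u)\,du,\label{M2}\\
M_3(U)&=\Big(2\sin\big(h(U+\tfrac L2)\big)+O(L^{-1})\Big)S(U)-2h\int_0^US(u)\cos\big(h(u+\tfrac L2)\big)\,du.\label{M3}
\end{align}
If $V(\theta)$ holds and $\vartheta<\min(\theta,B)$ is fixed, then, uniformly for regular $u\le\vartheta L$,}
\begin{equation}\label{S}
S(u)=\kappa Tu+o(TL).
\end{equation}

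We always have $S(u),M_2(u)\ll T^{1+\eps}$, by \eqref{basic} below. The values of $u$ which are not regular may therefore be ignored in all integrals with respect to $u$.

We draw two consequences. Suppose that $V(\theta)$ holds with $\theta$ finite, and take $B=\theta+1$. Letting $\vartheta\to\theta$ slowly, we find a regular $U=(\theta+o(1))L$ such that \eqref{S} holds for all regular $u\le U$. For these $u$,
\begin{equation}\label{M2eval}
M_2(u)=\kappa Tu(L+u)+o(TL^2).
\end{equation}
Opening the square and using \eqref{M1}, we obtain
\begin{equation}\label{defect}
\J=\frac{\theta}{1+\theta}\kappa T+\sum_\rho|e_\rho|^2+o(T),\qquad\text{where}\quad e_\rho=c_\rho-\frac{\M_U(\rho)}{L+U}.
\end{equation}
The case $\theta=1$ shows that we always have $\J\gg T$.

Now let $\gamma<\gamma^+$ be consecutive ordinates in $(T_1,T_2)$ with $\gamma^+-\gamma\le\delta/L$, where $0<\delta\le1$. The signs of $\Xi'(\gamma)$ and $\Xi'(\gamma^+)$ are opposite, while the arguments of $G(\rho)$ and $G(\rho^+)$ differ by less than $\pi/2$. Hence
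\[
|c_\rho|^2+|c_{\rho^+}|^2\le|c_\rho-c_{\rho^+}|^2\ll|e_\rho|^2+|e_{\rho^+}|^2+\frac{\delta}{LU^2}\int_\gamma^{\gamma^+}|\M_U'(\half+it)|^2dt .
\]
Partial summation gives
\begin{equation}\label{deriv}
-\M_U'(s)=U\M_U(s)-\int_0^U\M_u(s)\,du,
\end{equation}
so that $\|\M_U'\|^2\ll TU^3$. Summing over such pairs, we find for large $T$ that
\begin{equation}\label{close}
\sum_{\gamma^+-\gamma\le\delta/L}\big(|c_\rho|^2+|c_{\rho^+}|^2\big)\ll\sum_\rho|e_\rho|^2+\delta\theta T,
\end{equation}
with an absolute implied constant.

We need two further propositions, an upper bound and a rigidity statement.

\medskip
\noindent{\bf Proposition 2.} {\it For each $\omega>0$ there are $K,\delta>0$, depending only on $\omega$, such that the following holds. If $1\le\theta<\infty$ and $V(\theta)$ is true, then for all large $T$}
\[
\Big(\sum_{\rho\ (K,\delta)\text{-aligned}}|c_\rho|^2\Big)^{1/2}\le\Big(\frac{\theta}{1+\theta}\kappa T\Big)^{1/2}+\omega\J^{1/2}.
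\]

\medskip
\noindent{\bf Proposition 3.} {\it Suppose that either
\begin{enumerate}
\item[(i)] $1\le\theta<\infty$, $V(\theta)$ holds, and $J(T)\sim\frac{\theta}{1+\theta}\kappa T$; or
\item[(ii)] $\theta=1$ and $\mathfrak g\ge\half$.
\end{enumerate}
Then, for all fixed $K,\delta>0$, the zeros which are not $(K,\delta)$-aligned contribute $o(\J)$ to $\J$.}
\medskip

\begin{proof}[Proof of Theorems 1 and 2]
The lower bound \eqref{main} follows from \eqref{defect}. When $\theta=\infty$ we apply \eqref{defect} with arbitrarily large finite values.

Let $\theta$ be finite. If the zeros which are not aligned contribute $o(\J)$, then Proposition 2 gives
\[
(1-\omega-o(1))\J^{1/2}\le\Big(\frac{\theta}{1+\theta}\kappa T\Big)^{1/2}
\]
for every $\omega>0$. Thus $A(\theta)$ implies equality in \eqref{main}, and Theorem 2 follows from case (ii) of Proposition 3. Conversely, equality implies $A(\theta)$ by case (i).

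Now assume $V(\infty)$. Suppose that $A(\infty)$ holds, and let $\omega$ and $K$ be as in Proposition 2. Choose a finite $\theta$ so large that the zeros having a neighbor within $K/((1+\theta)L)$ contribute at most $\omega^2\J$. All other zeros are trivially aligned. Hence $(1-2\omega)\J^{1/2}\le(\kappa T)^{1/2}$, and \eqref{conj} follows. Conversely, suppose that \eqref{conj} holds. For each finite $\theta$, \eqref{defect} shows that the right-hand side of \eqref{close} is $\ll(\theta^{-1}+\delta\theta)T$. The choice $\theta=\delta^{-1/2}$ gives $A(\infty)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
It suffices to verify $V(1/(1-\alpha))$. Let $X=T^\vartheta$ with $\vartheta(1-\alpha)<1$, and open the square in \eqref{V}. The diagonal terms give $T^{-1}\sum_{n\le X}\mu(n)^2/n+O(T^{-1})$, which is the main term. The product $\mu(n)\mu(n+r)$ occurs with the weight
\[
2\max\Big(0,\frac{1+1/T}{n+r}-\frac1{\min(n,X)}\Big).
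\]
This vanishes unless $r\le n/T$ and $n\le2X$. On $N<n\le2N$ its size and total variation are $O(1/(NT))$. By partial summation the off-diagonal terms contribute $O(X^{1-\alpha+\eps}T^{-2})=o(T^{-1})$.
\end{proof}

The sums $M_1$ and $M_2$ are those of Milinovich and Ng, who followed a method of Rudnick and Soundararajan \cite{RS} and evaluated them for polynomials shorter than $T$. Pearce-Crump \cite{PC} has observed, as a heuristic, that the resulting bound tends to the conjectured value if the length is formally sent to infinity. The point of \eqref{M1} and \eqref{M2} is that, at every length, both sums are determined by the continuous mean square $S$. Our passage from \eqref{V} to $S$ is modeled on the work of Goldston and Montgomery \cite{GM} on primes. The sum $M_3$ adapts the idea of Bondarenko and Heap \cite{BH} of testing a quotient of shifted zeta-functions against M\"obius polynomials.

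Proposition 1 is proved in Sections 3--5, Proposition 2 in Section 6, and Proposition 3 in Section 7.

\section{The estimation of $M_1$}

Put $R_u(s)=1/\zeta(s)-\M_u(s)$ and $\sigma_0=\half+\eps$. On the Riemann Hypothesis, $\zeta(s)^{\pm1}\ll|t|^\eps$ for $\sigma\ge\sigma_0$ and $|t|\ge1$ (see \cite[\S14.2]{T}). Perron's formula then gives $\sum_{n\le x}\mu(n)n^{-it}\ll x^{1/2+\eps}(1+|t|)^\eps$. By partial summation, for $0\le u\le BL$,
\begin{equation}\label{basic}
\M_u(s)\ll(T+|t|)^\eps e^{u\max(0,1/2-\sigma)},\qquad R_u(s)\ll(T+|t|)^\eps e^{u(1/2-\sigma)} .
\end{equation}
The first bound is uniform in $\sigma$. The second is uniform for $\sigma\ge\sigma_0$, where it also holds for $R_u'(s)$. By \eqref{good}, the bound for $R_u(s)$ extends to $\sigma\ge\half$ when $t=T_1$ or $T_2$. We abbreviate
\[
I[f]=\frac1{2\pi i}\int_{\sigma_0+iT_1}^{\sigma_0+iT_2}f(s)\,ds .
\]
The next lemma takes the place of the mean value theorem for Dirichlet polynomials. It says that, for most $u$, the terms with $n\le e^u$ are almost orthogonal to those with $n>e^u$.

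\medskip
\noindent{\bf Lemma 1.} {\it For all $u\in[0,BL]$ outside a set of measure $O(T^{-1/2+\eps})$ the following holds. Let $A(s)$ be one of $R_u(s)$, $R_u'(s)$, $R_u(s+ih)$, and let $P(s)$ be one of $\M_u(1-s)$, $\M_u(1-s-ih)$. If $g(s)$ is analytic and $O(T^\eps)$ for $\sigma\ge\sigma_0$, $T_1\le t\le T_2$, then $I[gAP]\ll T^{1/2+\eps}$.}

\begin{proof}
Let $\Delta(u)$ be the sum of the integrals $\int_3^\infty|A(\sigma+iT_j)P(\sigma+iT_j)|\,d\sigma$ over $j=1,2$ and the six choices of $A$ and $P$. We call $u$ {\it regular} if $\Delta(u)\le T^{1/2}$.

Put $X=T^B$. If $m\le e^u<n$ then $n/m\ge1+1/X$, and so
\begin{equation}\label{far}
A(s)P(s)\ll X^3(1+1/X)^{-\sigma}\qquad(\sigma\ge3).
\end{equation}
We may therefore move the path in $I[gAP]$ to $\sigma=+\infty$. By \eqref{basic}, the parts of the horizontal sides with $\sigma\le3$ contribute $O(T^\eps)$. Thus $I[gAP]\ll T^\eps(1+\Delta(u))$, and it remains to show that $\int_0^{BL}\Delta(u)\,du\ll T^\eps$.

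Fix $s=\sigma+iT_j$ with $\sigma\ge3$. As functions of $u\in\mathbb R$, both $e^{(\sigma-\sigma_0)u}R_u(s)$ and $e^{(1-\sigma-\sigma_0)u}\M_u(1-s)$ decay exponentially. Their Fourier transforms are
\[
\frac{1}{(\sigma-\sigma_0-iy)\,\zeta(\sigma_0+iT_j+iy)}\qquad\text{and}\qquad\frac1{(\sigma+\sigma_0-1+iy)\,\zeta(\sigma_0-iT_j+iy)}.
\]
By Plancherel's theorem each has $L^2$ norm $O(T^\eps\sigma^{-1/2+\eps})$. For the other choices of $A$ and $P$ we need only differentiate or translate $1/\zeta$. Cauchy's inequality now gives
\[
\int_0^{BL}|A(s)P(s)|\,du\ll T^\eps\sigma^{-1+\eps}.
\]
We integrate this over $3\le\sigma\le X^2$ and use \eqref{far} for $\sigma>X^2$.
\end{proof}

Let $u$ be regular and $u+T^{-1/2}\le U\le BL$. Moving the path to the right and using \eqref{basic}, we find that
\[
I[R_U(s)\M_u(1-s)]\ll T^\eps\int_{1/2}^\infty e^{-(\sigma-1/2)(U-u)}d\sigma\ll T^{1/2+\eps}.
\]
Now $\M_U-\M_u=R_u-R_U$, and an integral of Dirichlet polynomials can be moved between the lines $\sigma=\half$ and $\sigma=\sigma_0$ with an error $O(T^\eps)$. Hence Lemma 1 gives
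\begin{equation}\label{inner}
\langle\M_U,\M_u\rangle=S(u)+O(T^{1/2+\eps}),
\end{equation}
which proves \eqref{orth}.

To estimate $M_1(U)$, we integrate $\M_U(1-s)/\zeta(s)$ around the rectangle $-1\le\sigma\le\sigma_0$, $T_1\le t\le T_2$. The horizontal sides contribute $O(T^\eps)$ by \eqref{good} and \eqref{basic}. So does the left side, where $1/\zeta(s)\ll T^{-3/2}$. Therefore
\[
M_1(U)=I[\M_U(s)\M_U(1-s)]+I[R_U(s)\M_U(1-s)]+O(T^\eps),
\]
and \eqref{M1} follows from Lemma 1.

\section{The estimation of $M_2$ and $M_3$}

For these sums we use the rectangle $1-\sigma_0\le\sigma\le\sigma_0$, $T_1\le t\le T_2$. Its horizontal sides again contribute $O(T^\eps)$.

For $M_2$ the integrand is $(\xi'/\xi)(s)\M_U(s)\M_U(1-s)$. Replacing $s$ by $1-\bar s$ changes it into minus its conjugate, and so
\[
M_2(U)=2\Re\,I\Big[\Big(\frac{G'}{G}(s)+\frac{\zeta'}{\zeta}(s)\Big)\M_U(s)\M_U(1-s)\Big]+O(T^\eps).
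\]
On the critical line $2\Re\,G'/G=L+O(1)$. The term with $G'/G$ thus contributes $(L+O(1))S(U)+O(T^\eps)$. For the other term, the relation $\zeta'/\zeta^2=-(1/\zeta)'$ gives
\[
\frac{\zeta'}{\zeta}\M_U=-\M_U'-R_U'-\frac{\zeta'}{\zeta}R_U .
\]
By Lemma 1 the last two terms contribute $O(T^{1/2+\eps})$. By \eqref{deriv} and \eqref{inner},
\[
-\langle\M_U',\M_U\rangle=US(U)-\int_0^US(u)\,du+O(T^{1/2+\eps}).
\]
This proves \eqref{M2}.

For $M_3$ the integrand is
\[
\frac{\xi(s+ih)}{\xi(s)}\M_U(s+ih)\M_U(1-s-ih).
\]
The sum of its residues is $iM_3(U)$, and replacing $s$ by $1-\bar s$ changes it into its conjugate. Hence
\[
M_3(U)=2\Im\,I\Big[g(s)\frac{\zeta(s+ih)}{\zeta(s)}\M_U(s+ih)\M_U(1-s-ih)\Big]+O(T^\eps),
\]
where $g(s)=G(s+ih)/G(s)$. By Stirling's formula, $g$ is bounded for $\sigma\ge\half$, $T_1\le t\le T_2$, and equals $e^{ihL/2}+O(1/L)$ on the critical line. We have
\[
\frac{\zeta(s+ih)}{\zeta(s)}\M_U(s+ih)=\M_U(s)+R_U(s)-\frac{\zeta(s+ih)}{\zeta(s)}R_U(s+ih),
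\]
and Lemma 1 again disposes of the last two terms. Since $\|\M_U(\cdot+ih)\|^2=S(U)+O(T^\eps)$, it follows that
\[
M_3(U)=2\Im\Big(e^{ihL/2}\big\langle\M_U,\M_U(\cdot+ih)\big\rangle\Big)+O\big(S(U)/L+T^{1/2+\eps}\big).
\]
We insert
\[
\M_U(s+ih)=e^{-ihU}\M_U(s)+ih\int_0^Ue^{-ihu}\M_u(s)\,du
\]
and apply \eqref{inner} to obtain \eqref{M3}.

\section{The estimation of $S(u)$}

Fix $0<\vartheta<\min(\theta,B)$ and $\lambda>0$, and put $\beta=\lambda/T$. Let $X=e^u$ with $\vartheta L\le u\le\vartheta L+1$, and write $M_X(x)=M(\min(x,X))$. By Plancherel's theorem, with $s=\half+it$,
\begin{equation}\label{planch}
\int_0^\infty\big(M_X(e^\beta x)-M_X(x)\big)^2\frac{dx}{x^2}=\frac1{2\pi}\int_{-\infty}^\infty|\M_u(s)|^2\Big|\frac{e^{\beta s}-1}{s}\Big|^2dt .
\end{equation}
We average both sides over $u$.

On the left, the range $x<1$ gives $O(1/T)$. The integral in \eqref{V} increases with its upper limit, so $V(\theta)$ shows that the range $1\le x\le Xe^{-\beta}$ gives $(6/\pi^2+o(1))\lambda\vartheta L/T$. The average contribution of $Xe^{-\beta}<x\le X$ is
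\[
\ll\int_0^\beta\int_{T^\vartheta}^{eT^\vartheta}\big(M(X)-M(Xe^{-v})\big)^2\frac{dX}{X^2}\,dv
\ll T^{\eps}\beta\int_{-\infty}^\infty\frac{\min(\beta^2,t^{-2})}{|\zeta(\sigma_0+it)|^2}\,dt\ll T^{-2+\eps},
\]
by Plancherel's theorem on the line $\sigma_0$. On the right of \eqref{planch},
\[
\Big|\frac{e^{\beta s}-1}{s}\Big|^2=2e^{\beta/2}\,\frac{1-\cos\beta t}{t^2}+O\Big(\frac{\beta^2}{1+t^2}\Big),
\]
and the error term contributes $O(T^{-2+\eps})$ by \eqref{basic}.

Define the even, non-negative function
\[
m_T(y)=\frac{\pi^2}{6\vartheta L}\int_{\vartheta L}^{\vartheta L+1}|\M_u(\half+iTy)|^2du .
\]
We have shown that, for every real $\lambda$,
\[
\int_{-\infty}^\infty\frac{1-\cos\lambda y}{y^2}\,m_T(y)\,dy\longrightarrow\pi|\lambda|=\int_{-\infty}^\infty\frac{1-\cos\lambda y}{y^2}\,dy .
\]
Taking second differences in $\lambda$ with step $1$, we see that the Fourier transforms of the finite measures $y^{-2}(1-\cos y)m_T(y)\,dy$ tend to that of $y^{-2}(1-\cos y)\,dy$. By L\'evy's continuity theorem the measures converge weakly. As $1-\cos y>0$ on $[1,2]$, the integral of $m_T$ over $[T_1/T,T_2/T]$ tends to $1$. In other words,
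\[
\int_{\vartheta L}^{\vartheta L+1}S(u)\,du\sim\kappa\vartheta TL .
\]
By \eqref{orth}, $S(u)\le S(U)+O(T^{1/2+\eps})$ whenever $u$ is regular and $u+1\le U\le BL$. We can therefore bound $S(u)$ above and below by these averages, with $\vartheta$ taken from an arbitrarily fine finite set. This proves \eqref{S}, and completes the proof of Proposition 1.

\section{The estimation of the sum over aligned zeros}

The zeros which are not aligned may form large clusters. The following lemma allows us to control them without any information on their spacing.

\medskip
\noindent{\bf Lemma 2.} {\it If $0<y\le1/L$, then
\begin{equation}\label{bessel}
\int_{T_1}^{T_2}\frac{dt}{|\zeta(\half\pm y+it)|^2}\ll\frac{\J}{y}.
\end{equation}
If $\gamma_1<\gamma_2$ are consecutive ordinates in $(T_1,T_2)$, $\gamma_1<t<\gamma_2$ and $|\sigma-\half|\le1/L$, then
\begin{equation}\label{cross}
\frac1{|\zeta(\sigma+it)|}\ll\frac{|c_{\rho_1}|+|c_{\rho_2}|}{\min(t-\gamma_1,\gamma_2-t)} .
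\end{equation}
The implied constants are absolute.}

\begin{proof}
For real $x$, the Hadamard product gives
\begin{equation}\label{had}
|\xi(\rho+x)|=|x\,\xi'(\rho)|\prod_{\gamma'\ne\gamma}\Big(1+\frac{x^2}{(\gamma-\gamma')^2}\Big)^{1/2},
\end{equation}
the product being over all ordinates. Hence $|\zeta(\rho+2y)|\gg y|\zeta'(\rho)|$. We integrate $1/(\zeta(s)\zeta(1+2y-s))$ around the rectangle $-1\le\sigma\le\half+y$, $T_1\le t\le T_2$. The right side gives the integral in \eqref{bessel} with the plus sign. The other sides give $O(T^\eps)$, and the residue at $\rho$ is $O(|c_\rho|^2/y)$. This proves \eqref{bessel} for the plus sign, and the functional equation gives the minus sign.

The Hadamard product also shows that $|\xi(\sigma+it)|\ge|\Xi(t)|$, and that the logarithm of $|\Xi(t)|/((t-\gamma_1)(\gamma_2-t))$ is concave on $[\gamma_1,\gamma_2]$. This quotient is therefore at least $\min_j|\Xi'(\gamma_j)|/(\gamma_2-\gamma_1)$. Since $\gamma_2-\gamma_1\ll1$, the modulus of $G(s)$ varies by a bounded factor in the region concerned, and \eqref{cross} follows.
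\end{proof}

We now prove Proposition 2. Recall that $\Lambda=(1+\theta)L$. Fix $0<\eta<1/10$, and let $\phi\ll1/\eta$ be a smooth probability density supported in $[-2\eta,-\eta]$. Put
\[
w(u)=\int\mathbf 1_{[-L,\theta L]}(u-\Lambda v)\phi(v)\,dv
\]
and
\[
k(z)=\frac1\Lambda\int w(u)e^{uz}du=\frac{e^{\theta Lz}-e^{-Lz}}{\Lambda z}\int\phi(v)e^{\Lambda vz}dv .
\]
Then $k(0)=1$, and $k$ vanishes at the non-zero multiples of $2\pi i/\Lambda$. The function $w(\Lambda v)$ is supported in $[-1,1]$ and its derivatives are bounded independently of $\theta$. Hence
\begin{equation}\label{k}
|k(z)|+\Lambda^{-1}|k'(z)|\ll_\eta(1+\Lambda|z|)^{-3}\qquad(|\Re z|\le1/\Lambda),
\end{equation}
uniformly in $\theta$. Also $k(z)\ll T^\eps(1+|z|)^{-A}$ for $|\Re z|\le\eps$ and any fixed $A$.

Consider the integral of $k(z)/(2\pi i\,\zeta(\rho+z))$ over each of the lines $\Re z=\pm\eps$. On the right-hand line, Mellin inversion shows that it equals
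\[
A_1(\rho)=\frac1\Lambda\sum_n\frac{\mu(n)}{n^\rho}w(\log n)=-\frac1\Lambda\int_0^\infty\M_u(\rho)w'(u)\,du .
\]
On the left-hand line we use the functional equation $1/\zeta(s)=\chi(1-s)/\zeta(1-s)$. For $|z|\le T^{1/10}$, Stirling's formula gives $\chi(1-\rho-z)=\chi(1-\rho)(\gamma/2\pi)^z(1+O(T^{-4/5}))$, and larger $z$ are negligible. So this integral is $A_2(\rho)+O(T^{-1/2})$, where
\[
A_2(\rho)=\frac{\chi(1-\rho)}{\Lambda}\sum_n\frac{\mu(n)}{n^{1-\rho}}\,w\Big(-\log\frac{n\gamma}{2\pi}\Big)\ll\frac1{\eta\Lambda^2}\int_0^{3\eta\Lambda}|\M_u(\rho)|\,du .
\]
Let $d_\rho=\min_j|\gamma-T_j|$. The residue theorem and \eqref{good} now give
\begin{equation}\label{explicit}
\sum_{\rho'}c_{\rho'}k(\rho'-\rho)=A_1(\rho)-A_2(\rho)+O\Big(T^{-1/2}+\frac{T^\eps}{1+d_\rho}\Big).
\end{equation}

Let $K\ge20$ and $\delta\le1$. We estimate each term of \eqref{explicit} in the $\ell^2$ norm over the $(K,\delta)$-aligned zeros, which are at least $1/\Lambda$ apart. The error term has norm $O(T^\eps)$. On $u\ge0$, the function $-w'(u)$ is a probability density supported in $[0,\theta L-\eta\Lambda]$. By Minkowski's inequality and \eqref{M2eval}, the norm of $A_1$ is at most
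\[
\Big(\frac{\theta}{1+\theta}\kappa T\Big)^{1/2}+o(T^{1/2}).
\]
In the same way the norm of $A_2$ is $O((\eta T)^{1/2})$, with an absolute constant.

On the left of \eqref{explicit}, the term $\rho'=\rho$ is $c_\rho$. Let $K'$ be an odd multiple of $\pi$ in $[K/2,K-\pi]$. If $0<|\gamma'-\gamma|<K'/\Lambda$, then alignment and \eqref{k} give
\[
k(\rho'-\rho)\ll_\eta\delta(1+\Lambda|\gamma'-\gamma|)^{-3}.
\]
For each aligned $\rho$ these $\gamma'$ are also $1/\Lambda$ apart. By Schur's test, the sum of these terms has norm $O_\eta(\delta\J^{1/2})$.

Next consider the terms with $\gamma'>t_\rho$, where $t_\rho=\gamma+K'/\Lambda$. If there are any, their sum is the integral of $k(s-\rho)/(2\pi i\,\zeta(s))$ around the rectangle $|\sigma-\half|\le1/\Lambda$, $t_\rho\le t\le T_2$. The top side is absorbed by the error term in \eqref{explicit}. By \eqref{k} and Cauchy's inequality, the square of the contribution of a vertical side is
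\[
\ll_\eta\frac1{K^2\Lambda}\int_{T_1}^{T_2}\frac{(1+\Lambda|t-\gamma|)^{-3}}{|\zeta(\half\pm\Lambda^{-1}+it)|^2}\,dt .
\]
By \eqref{bessel}, the sum of this over the aligned zeros is $O_\eta(K^{-2}\J)$. For the bottom side, note that $t_\rho$ lies between two consecutive ordinates $\gamma_1<\gamma_2$ in $(T_1,T_2)$. By alignment it is at distance at least $1/\Lambda$ from both. Thus \eqref{cross} bounds this side by $O_\eta(K^{-3}(|c_{\rho_1}|+|c_{\rho_2}|))$. Since $\gamma\le\gamma_1<\gamma+K/\Lambda$, each $\gamma_1$ arises from $O(K)$ aligned zeros, and the sum of squares is $O_\eta(K^{-5}\J)$. The terms with $\gamma'<\gamma-K'/\Lambda$ are treated in the same way.

Altogether,
\[
\Big(\sum_{\rho\text{ aligned}}|c_\rho|^2\Big)^{1/2}\le\Big(\frac{\theta}{1+\theta}\kappa T\Big)^{1/2}+O\big((\eta T)^{1/2}\big)+O_\eta\big((\delta+K^{-1})\J^{1/2}\big)+o(T^{1/2}),
\]
where the implied constants do not depend on $\theta$. Since $T\ll\J$, Proposition 2 follows on choosing first $\eta$, and then $\delta$ and $K$.

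\section{The cases of equality}

It remains to prove Proposition 3. We rescale $\zeta(s)$ and $\M_U(s)$ about a typical zero and pass to a limit. We shall find that $1-\zeta\M_U$ becomes a pure exponential, which forces the zeros onto a lattice.

\subsection*{Lengthening the polynomial}
In case (ii), choose $h=(\pi+o(1))/L$ smaller than every gap $\gamma^+-\gamma$ with $T_1<\gamma<T_2$. All the terms of $M_3$ are then non-negative. In case (i) the choice of $h$ is immaterial. Let $U$ be as in Section 2, and let $U'=(\theta+\frac14)L+O(1)$ be regular. In case (i) we keep the numbers $e_\rho$ from \eqref{defect}. In case (ii) we redefine them by
\[
e_\rho=\Big(\frac{\Xi(\gamma+h)}{L\,\Xi'(\gamma)}\Big)^{1/2}\M_U(\rho+ih).
\]
We claim that in both cases
\begin{equation}\label{small}
\sum_\rho|e_\rho|^2=o(T)\qquad\text{and}\qquad\|\M_{U'}-\M_U\|^2=o(TL).
\end{equation}

Write $S(U')=\kappa TL(\theta+a)$. By \eqref{orth} we have $a\ge-o(1)$, and the second claim amounts to $a=o(1)$. Moreover,
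\[
\theta-o(1)\le\frac{S(u)}{\kappa TL}\le\theta+a+o(1)\qquad(U\le u\le U')
\]
outside a set of measure $O(T^{-1/2+\eps})$.

In case (i) the first claim follows from \eqref{defect}. Cauchy's inequality gives $|M_1(U')|^2\le\J M_2(U')$. By \eqref{M1} and \eqref{M2} this implies
\[
(\theta+a)^2\le\Big(\frac\theta{1+\theta}+o(1)\Big)\Big(\theta(1+\theta)+\big(2\theta+\tfrac32\big)a\Big).
\]
Thus $a$ is bounded and $a^2+\theta a/(2+2\theta)\le o(1)$, so that $a=o(1)$.

In case (ii), \eqref{M3} gives
\[
\frac{M_3(U)}{2\kappa TL}=-1+\pi\int_0^1v\sin\pi v\,dv+o(1)=o(1),
\]
which is the first claim. Since $\sin\pi v\le0$ on $[1,\frac54]$, it also gives
\[
0\le\frac{M_3(U')}{2\kappa TL}\le-\frac{1+a}{\sqrt2}+1+\pi\int_1^{5/4}\sin\pi v\,dv+o(1+|a|)=-\frac a{\sqrt2}+o(1+|a|).
\]
Again $a=o(1)$, and \eqref{small} is proved.

\subsection*{The choice of a zero}
The zeros with $d_\rho\le T^{1/2}$ contribute $o(T)$ to $\J$. In case (i) this follows from the assumed asymptotic formula. In case (ii), the separation of the zeros shows that the product in \eqref{had} with $x=\eps$ is $T^{O(\eps)}$. Hence $c_\rho\ll T^\eps$, which suffices.

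Suppose that the proposition fails for some $K$ and $\delta$, along a sequence of values of $T$. We discard the zeros just mentioned. We also discard those with a neighbor within $\delta'/L$, for a sufficiently small fixed $\delta'$. In case (i) these are controlled by \eqref{close} and \eqref{small}, and in case (ii) there are none. We are left with a set $\mathcal A$ of zeros which are not $(K,\delta)$-aligned, are $\gg1/L$ apart, and satisfy $d_\rho>T^{1/2}$ and $\sum_{\rho\in\mathcal A}|c_\rho|^2\gg\J$.

Put $p_\rho(t)=(1+L^2(t-\gamma)^2)^{-1}$, so that $\sum_{\rho\in\mathcal A}p_\rho(t)\ll1$. Let
\begin{align*}
X_\rho&=\frac1L\int_{T_1}^{T_2}\Big(|\M_U(\half+it)|^2+|\zeta(\half+\tfrac1L+it)|^{-2}\Big)p_\rho(t)\,dt,\\
Y_\rho&=\frac1L\int_{T_1}^{T_2}|(\M_{U'}-\M_U)(\half+it)|^2p_\rho(t)\,dt+\sum_{\rho'}|e_{\rho'}|^2p_\rho(\gamma').
\end{align*}
By \eqref{S}, \eqref{bessel} and \eqref{small}, we have $\sum_{\mathcal A}X_\rho\ll\J$ and $\sum_{\mathcal A}Y_\rho=o(\J)$. For each $T$ in our sequence we may therefore select a zero $\rho\in\mathcal A$ with
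\begin{equation}\label{select}
X_\rho\ll|c_\rho|^2,\qquad Y_\rho=o(|c_\rho|^2).
\end{equation}

\subsection*{Passing to the limit}
For $z=x+iy$ define
\[
E_T(z)=Lc_\rho\,\zeta\Big(\rho+\frac zL\Big),\qquad H_T(z)=\frac{\M_U(\rho+z/L)}{Lc_\rho},\qquad H_T^*(z)=\frac{\M_{U'}(\rho+z/L)}{Lc_\rho}.
\]
We pass to subsequences freely, and all convergence is locally uniform. Let $\lambda$ run over the numbers $L(\gamma'-\gamma)$, where $\gamma'$ is any ordinate.

Suppose that $P(z)$ is a finite linear combination of functions $e^{-vz}$ with $0\le v\le V\le\theta+1$, and put $N(P)^2=\int|P(iy)|^2(1+y^2)^{-1}dy$. Then $P(z)/(1+z)$ lies in the Hardy space $H^2$ of the right half-plane, and $e^{Vz}P(z)/(1-z)$ lies in that of the left half-plane. Their $L^2$ norms on vertical lines in these half-planes are at most $N(P)$. The mean value inequality on discs of radius $1$ then gives
\[
P(z)\ll N(P)(1+|z|)e^{V\max(0,-x)}.
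\]
By \eqref{select}, $N(H_T)\ll1$ and $N(H_T^*-H_T)\to0$. Here the heights outside $(T_1,T_2)$ are negligible by \eqref{basic}, because $d_\rho>T^{1/2}$ and $1/c_\rho\ll T^\eps$. Thus $H_T$ and $H_T^*$ converge to the same entire function $H$, and
\begin{equation}\label{H}
H(z)\ll(1+|z|)e^{\theta\max(0,-x)} .
\end{equation}

Now consider
\[
D(z)=e^{U'z/L}\Big(\frac1{E_T(z)}-H_T^*(z)\Big)=\frac{e^{U'z/L}R_{U'}(\rho+z/L)}{Lc_\rho}
\]
in the half-strip $x\ge1$, $T_1\le\gamma+y/L\le T_2$. By \eqref{basic} it is $O(T^\eps)$ on the horizontal sides and for $x\ge L$. On the left side, $D(z)/(1+z)$ is bounded in $L^2$, by \eqref{select} and the preceding paragraph. Cauchy's formula for $D(z)/(1+z)$ shows that $|D(z)|\le C(1+|z|)+o(1)$ on compact subsets of $x\ge2$, where $C$ is a fixed constant. Hence $1/E_T$ converges for $x>2$ to a function $F$ satisfying
\begin{equation}\label{FH}
F(z)-H(z)\ll(1+|z|)e^{-(\theta+1/4)x}\qquad(x>2).
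\end{equation}

We exploit the difference between the exponents in \eqref{H} and \eqref{FH} by means of the following lemma.

\medskip
\noindent{\bf Lemma 3.} {\it Let $Q$ be an entire function of finite order. Suppose that, for some $A$, we have $Q(z)\ll|z|^Ae^{-(\theta+1/4)x}$ for $x\ge3$ and $Q(z)\ll|z|^Ae^{-\theta x}$ for $x\le-3$. Then $Q=0$.}

\begin{proof}
The function $e^{(\theta+1/8)z}Q(z)$ has polynomial growth for $|x|\ge3$, and hence everywhere by the Phragm\'en--Lindel\"of principle. It is therefore a polynomial, and it tends to $0$ along the real axis.
\end{proof}

We next show that $E_T$ converges in the whole plane. By Stirling's formula, $E_T(z)=(1+o(1))e^{-z/2}\widetilde E_T(z)$ on compact sets, where
\[
\widetilde E_T(z)=\frac{L\,\xi(\rho+z/L)}{\xi'(\rho)}=ze^{ibz}\prod_{\lambda\ne0}\Big(1-\frac z{i\lambda}\Big)e^{z/(i\lambda)} .
\]
The number $b$ is real because $\Xi$ is real on the real axis. With $\Sigma=\sum_{\lambda\ne0}\lambda^{-2}$, we have
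\[
|\widetilde E_T(x)|^2\ge x^4\,\Sigma,\qquad|\widetilde E_T(z)|\le|z|\exp\big(-by+\half|z|^2\Sigma\big).
\]
In case (ii), $\Sigma$ is bounded because the zeros are separated. In case (i), \eqref{select} gives $e_\rho=o(|c_\rho|)$, so that $H(0)=1+\theta$. If $F$ vanished identically, then \eqref{H}, \eqref{FH} and Lemma 3 would give $H=0$. So $F(x)\ne0$ for some real $x>2$, and the first inequality shows that $\Sigma$ is again bounded. In both cases $1/E_T(3\pm i)$ is bounded, and the second inequality then shows that $b$ is bounded.

Thus $E_T$ converges to an entire function $E$ of finite order, with $E(0)=0$ and $E'(0)=1$. Its zeros lie on the imaginary axis, $F=1/E$, and $|E(z)|=e^{-x}|E(-\bar z)|$. Put
\[
W=1-EH=E\,(F-H).
\]
We claim that the zeros of $E$ are simple and that
\begin{equation}\label{W}
W(z)=e^{-(1+\theta)z}.
\end{equation}
Since $W=1$ at the zeros of $E$, they must then be multiples of $2\pi i/(1+\theta)$. By Hurwitz's theorem, the selected zero $\rho$ is $(K,\delta)$-aligned for large $T$, contrary to the definition of $\mathcal A$. The claim therefore completes the proof.

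\subsection*{Proof of the claim in case (i)}
For bounded $\lambda$, \eqref{select} gives
\[
\frac{e_{\rho'}}{c_\rho}=\frac1{E_T'(i\lambda)}-\frac{L}{L+U}H_T(i\lambda)\longrightarrow0 .
\]
Hence $E'H=1+\theta$ at every zero of $E$. The zeros are therefore simple, and
\[
Q=\frac{W'+(1+\theta)W}{E}
\]
is entire. It has finite order, being a quotient of entire functions of finite order. Off the imaginary axis,
\[
Q=(F-H)'+\Big(\frac{E'}E+1+\theta\Big)(F-H)=(1+\theta)F-H'-\Big(\frac{E'}E+1+\theta\Big)H .
\]
The real part of $E'/E+\half$ is non-negative for $x>0$ and non-positive for $x<0$. Consequently $E'/E\ll|z|^2$ for $|x|\ge1$. For $x\le-3$ we also have $|F(z)|=e^x|F(-\bar z)|\ll|z|$. We use \eqref{FH} in the first expression for $Q$ and \eqref{H} in the second, with Cauchy's estimate for the derivatives. Lemma 3 then gives $Q=0$. As $W(0)=1$, we obtain \eqref{W}.

\subsection*{Proof of the claim in case (ii)}
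The numbers $\lambda$ with $|\lambda|\le L$ are at least $\pi-o(1)$ apart, and the others contribute $O(1/L)$ to $\Sigma$. Thus the zeros of $E$ are simple. Passing to the limit in the partial fraction expansion of $\widetilde E_T'/\widetilde E_T$, we find for $|x|\ge1$ that
\begin{equation}\label{logder}
\Big(\frac{E'}{E}\Big)'(z)\ll\frac1{|x|},\qquad\Big|\Re\frac{E'}E(z)+\frac12\Big|\le1+O\Big(\frac1{|x|}\Big).
\end{equation}
Integrating the first bound along the polygonal path through $\pm3$, $\pm|z|$, $\pm|z|+iy$ and $z$, we get $E'/E\ll\log|z|$ for $|x|\ge3$. Hence $E(z+i\pi)/E(z)$ has polynomial growth in that region.

For bounded $\lambda$, \eqref{select} gives
\[
\Big|\frac{e_{\rho'}}{c_\rho}\Big|^2=(1+o(1))\Big|\frac{E_T(i\lambda+ihL)}{E_T'(i\lambda)}\Big|\,|H_T(i\lambda+ihL)|^2\longrightarrow0 .
\]
So $EH$ vanishes at $z+i\pi$ whenever $E(z)=0$. It follows that
\[
Q(z)=\frac{W(z+i\pi)-W(z)}{E(z)}
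\]
is entire and of finite order. Off the imaginary axis,
\[
Q(z)=\frac{E(z+i\pi)}{E(z)}(F-H)(z+i\pi)-(F-H)(z)=H(z)-\frac{E(z+i\pi)}{E(z)}H(z+i\pi).
\]
By \eqref{H}, \eqref{FH} and Lemma 3, $Q=0$. Thus $W$ has period $i\pi$, and is a Laurent series in $e^{-2z}$.

The second bound in \eqref{logder} gives $E(z)\ll|x|^Ae^{|x|-x/2}$ for $0\le y\le\pi$ and $|x|\ge3$, with some constant $A$. In this strip, \eqref{FH} shows that $W\to0$ as $x\to+\infty$. Also \eqref{H} shows that $W\ll|x|^{A+1}e^{5|x|/2}=o(e^{4|x|})$ as $x\to-\infty$. Only the term $e^{-2z}$ of the Laurent series can therefore occur. Since $W(0)=1$, we obtain \eqref{W}, and Proposition 3 is proved. \qed

\end{document}
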